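# Corson compactness need not be preserved by isomorphisms of $C(K)$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Corson compactness of $K$ is an isomorphic invariant of the Banach space $C(K)$ if and only if $\omega_1$ is a caliber of Radon measures. The invariance therefore fails under CH, and a question from the 1980s is independent of ZFC. The same equivalence holds for $\kappa$-Corson compacta, for every regular uncountable $\kappa$. In ZFC we prove that Corson compactness is preserved by positive embeddings and by embeddings of distortion less than $3$, and that $C(2^{\omega_1})$ never embeds into $C(K)$ with $K$ Corson compact. This answers two questions of Plebanek. The constant $3$ cannot be improved in ZFC.

## 1. Introduction

Compact spaces are Hausdorff and nonempty, scalars are real, and $\kappa$ is a regular uncountable cardinal. An *embedding* $T$ of Banach spaces is a linear isomorphic embedding. Its *distortion* is $\|T\|\|T^{-1}\|$.

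A family of functions is *point-${<}\kappa$* if at each point fewer than $\kappa$ of its members are nonzero. A compact space $K$ is *$\kappa$-Corson* if some point-${<}\kappa$ family in $C(K)$ separates its points. Equivalently, $K$ is homeomorphic to a subset of some
$$\Sigma_\kappa(\Gamma)=\{y\in\mathbb R^\Gamma:|\operatorname{supp}y|<\kappa\},\qquad \operatorname{supp}y=\{\gamma:y(\gamma)\ne0\}.$$
The Corson compacta are the $\omega_1$-Corson compacta.

The cardinal $\kappa$ is a *caliber of Radon measures* if, for every Radon probability on a compact space and all Borel sets $B_\alpha$ ($\alpha<\kappa$) of positive measure, some point belongs to $B_\alpha$ for $\kappa$ many $\alpha$.

It is well known that $\omega_1$ is such a caliber under MA+¬CH. Under CH it is not: write $[0,1]=\{t_\alpha:\alpha<\omega_1\}$ and take $B_\alpha=\{t_\beta:\beta>\alpha\}$.

### The problems

1. If $K$ is Corson compact and $C(L)$ is isomorphic to $C(K)$, must $L$ be Corson compact? This is asked by Negrepontis [Ne, 6.45], by Argyros, Mercourakis and Negrepontis [AMN, 3.9], and by Koszmider [Ko, Question 1]. Marciszewski, Plebanek and Zakrzewski [MPZ, §13] list it as open and ask the same question for $\kappa$-Corson compacta.
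2. Does the conclusion hold if there is a positive embedding $C(L)\to C(K)$? This is left open by Plebanek [P1, §§1 and 5].
3. Can one prove in ZFC that $C(2^{\omega_1})$ does not embed into $C(K)$ for Corson compact $K$? This is asked by Plebanek [P2, end of §3].

### The best previous results

Problem 1 has a positive answer under MA+¬CH [AMN]. More generally, its $\kappa$-Corson version has a positive answer, even for embeddings, when $\kappa$ is a caliber of Radon measures [MPZ, §13]. To my knowledge, no counterexample was known in any model of set theory.

In ZFC, $L$ was known to be Corson compact in the following cases:

- the embedding has distortion less than $2$, since $L$ is then a continuous image of a closed subspace of $K$ (Jarosz [Ja]);
- $L$ satisfies an additional measure-theoretic hypothesis, for example $L$ is Rosenthal compact (Marciszewski and Plebanek [MP]);
- $L$ is homogeneous and the embedding is positive or surjective (Plebanek [P1, P2]).

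The statement in Problem 3 was known when $\omega_1$ is a caliber of Radon measures, and when $2^{\omega_1}>\mathfrak c$ [P2].

### New results

**Theorem A.** *The following are equivalent.*

1. *$\kappa$ is a caliber of Radon measures.*
2. *If $K$ is $\kappa$-Corson and $C(L)$ embeds into $C(K)$, then $L$ is $\kappa$-Corson.*
3. *If $K$ is $\kappa$-Corson and $C(L)$ is isomorphic to $C(K)$, then $L$ is $\kappa$-Corson.*

*If (1) fails, then (2) fails for an embedding of distortion $3$, and (3) fails for a surjective isomorphism of distortion at most $2+\sqrt2$. The compacta can be taken zero-dimensional. For $\kappa=\omega_1$, the space $L$ can be taken to contain a separable nonmetrizable closed subspace.*

The implication (1)⇒(2) is the known result quoted above. The converse and the examples are new.

**Theorem B (ZFC).** *Let $K$ be $\kappa$-Corson and let $L$ be compact. Then $L$ is $\kappa$-Corson in each of the following cases.*

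(a) *There is an embedding $C(L)\to C(K,E)$ of distortion less than $3$, where $E$ is a Banach space containing no copy of $c_0$ (for instance $E=\mathbb R$).*

(b) *There is a positive embedding $C(L)\to C(K)$.*

**Theorem C (ZFC).** *Suppose that $K$ is $\kappa$-Corson, $L$ is compact of weight at most $\kappa$, and $C(L)$ embeds into $C(K)$. Then every nonempty closed $H\subseteq L$ has a point whose character in $H$ is less than $\kappa$. In particular, $C(2^\kappa)$ does not embed into $C(K)$.*

### Method

The starting point is the key idea of Rondoš [Ro]. An operator carries a system of disjoint bump functions to a family of open sets of bounded order, so one cannot keep adding bumps whose images are large at a common point. He uses this to compare the cellularity and spread of two compacta. He mentions Problem 1 only as background and does not study any of the problems above.

We apply this idea to disjoint rectangles in $L^2$ that miss the diagonal. The largest number of rectangles detected by a point of $K^2$ is finite and lower semicontinuous. This yields a separation lemma (§2), from which Theorems B and C follow (§§3–4).

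The proof of Theorem B needs detection to survive passage to limits. The example in §5 makes it disappear in the limit at distortion $3$. That construction can be read independently of §§2–4.

## 2. Counting bumps off the diagonal

Fix a compact space $L$, a compact set $K\subseteq\Sigma_\kappa(\Gamma)$, and a Banach space $E$ containing no copy of $c_0$. Fix also a bounded operator $T:C(L)\to C(K,E)$ and a number $\varepsilon>0$.

A *bump* is a continuous function $f:L\to[0,1]$. We write $\operatorname{spt}f$ for the closure of $\{f\neq0\}$, and put
$$U(f)=\{y\in K:\|Tf(y)\|>\varepsilon\}.$$
This set is open. The following is the form of [Ro, Lemma 3.2] that we need.

**Lemma 2.1.** *For every $y\in K$ there is $k(y)<\infty$ with the following property. If $f_1,\dots,f_n$ are bumps with pairwise disjoint supports and $y\in\bigcap_iU(f_i)$, then $n\le k(y)$.*

*Proof.* If $E=\mathbb R$, then $n\varepsilon\le\sum_i|Tf_i(y)|\le\|T\|$.

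In general, the operator $T_y:f\mapsto Tf(y)$ is weakly compact, by Pełczyński's theorem that every operator from $C(L)$ into a space containing no copy of $c_0$ is weakly compact. By the Bartle–Dunford–Schwartz theorem, the measures $|T_y^*e^*|$ with $\|e^*\|\le1$ are then uniformly absolutely continuous with respect to one finite positive measure $\lambda$. See [DU, §§I.2 and VI.2] for both theorems.

Hence there is $\delta>0$ such that $y\in U(f)$ implies $\lambda(\operatorname{spt}f)\ge\delta$. This gives $n\le\lambda(L)/\delta$. ∎

Say that $y\in K$ **sees** $x\in L$ if every neighbourhood of $x$ contains the support of a bump $f$ with $y\in U(f)$.

A *configuration of length $n$* is a sequence $c=((f_i,g_i))_{i=1}^n$ of pairs of bumps such that the rectangles $\operatorname{spt}f_i\times\operatorname{spt}g_i$ are pairwise disjoint and miss the diagonal of $L^2$. It determines the open set
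$$W(c)=\bigcap_{i=1}^n\big(U(f_i)\times U(g_i)\big)\subseteq K^2,$$
where $W(c)=K^2$ if $n=0$. For $z\in K^2$, let $N(z)$ be the supremum of the lengths of the configurations $c$ with $z\in W(c)$.

**Lemma 2.2.** *$N(z)$ is finite for every $z$, and each set $C_n=\{z\in K^2:N(z)\le n\}$ is closed.*

*Proof.* Let $z=(y,y')\in W(c)$. For $i\ne j$, either $f_i,f_j$ have disjoint supports or $g_i,g_j$ do. Colour the pair $\{i,j\}$ according to whether the first alternative holds. By Lemma 2.1, homogeneous sets have size at most $\max(k(y),k(y'))$. The finite Ramsey theorem therefore bounds the length of $c$.

The complement of $C_n$ is the union of the open sets $W(c)$ with $c$ of length $n+1$. ∎

Let $X$ be the disjoint union of $\Gamma$ and $C(L)$. A *rule* $\sigma$ assigns to each finite $s\subseteq X$ a set $\sigma(s)\subseteq X$ of size less than $\kappa$. A set $M\subseteq X$ is *$\sigma$-closed* if $\sigma(s)\subseteq M$ for every finite $s\subseteq M$.

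Every $A\subseteq X$ has a smallest $\sigma$-closed superset, its *hull*. Since $\kappa$ is regular and uncountable, the hull has size less than $\kappa$ if $|A|<\kappa$, and size $|A|$ otherwise. The union of a nonempty chain of $\sigma$-closed sets is $\sigma$-closed.

For $M\subseteq X$ define the closed set
$$K_M=\{y\in K:\operatorname{supp}y\subseteq M\}.$$
For $x,x'\in L$, write $x\sim_Mx'$ if $f(x)=f(x')$ for all $f\in M\cap C(L)$.

**Lemma 2.3 (separation).** *There is a rule $\sigma$ with the following property. If $M$ is $\sigma$-closed, $y,y'\in K_M$, $y$ sees $x$, $y'$ sees $x'$, and $x\sim_Mx'$, then $x=x'$.*

*Proof.* For finite $s\subseteq\Gamma$, an *$s$-box* is a set of the form
$$\{(v,v')\in K^2: v(\gamma)\in J_\gamma,\ v'(\gamma)\in J'_\gamma\text{ for all }\gamma\in s\},$$
where $J_\gamma,J'_\gamma$ are closed intervals with rational endpoints. There are countably many $s$-boxes, and each is compact.

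For each $s$-box $B$ and each $n\ge0$, do the following.

- If $B\cap C_n\neq\emptyset$, choose $(v,v')\in B\cap C_n$ and put $\operatorname{supp}v\cup\operatorname{supp}v'$ into $\sigma(s)$.
- If $B\cap C_n=\emptyset$, cover $B$ by finitely many sets $W(c)$ with $c$ of length $n+1$. For each pair $(f,g)$ occurring in these configurations, put into $\sigma(s)$ a function $h\in C(L)$ that equals $0$ on $\operatorname{spt}f$ and $1$ on $\operatorname{spt}g$.

Then $|\sigma(s)|<\kappa$. For finite $s\not\subseteq\Gamma$ put $\sigma(s)=\emptyset$.

Let $M,y,y',x,x'$ be as in the statement, and suppose that $x\ne x'$. Put $z=(y,y')$. Using disjoint neighbourhoods of $x$ and $x'$, we get $N(z)\ge1$. Write $N(z)=n+1$.

Since $C_n$ is closed, there are a finite $t\subseteq\Gamma$ and a $t$-box $B'$ that contains $z$ and misses $C_n$. Delete the conditions on the coordinates in $t\setminus M$. This gives a $(t\cap M)$-box $B\ni z$.

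The box $B$ also misses $C_n$. Otherwise the first clause gives a point $w\in B\cap C_n\cap K_M^2$. Both $w$ and $z$ vanish on the coordinates in $t\setminus M$, so $w\in B'$, which is impossible.

The second clause therefore applies to $B$. It gives a configuration $c=((f_i,g_i))_{i=1}^{n+1}$ with $z\in W(c)$, and functions $h_i\in M$ equal to $0$ on $\operatorname{spt}f_i$ and to $1$ on $\operatorname{spt}g_i$. Since $h_i(x)=h_i(x')$, the point $(x,x')$ lies in none of the closed rectangles of $c$.

Choose disjoint neighbourhoods $V\ni x$ and $V'\ni x'$ such that $V\times V'$ misses all these rectangles. Since $y$ sees $x$ and $y'$ sees $x'$, there are bumps $f,g$, supported in $V,V'$ respectively, with $z\in U(f)\times U(g)$. Appending $(f,g)$ to $c$ shows that $N(z)\ge n+2$, a contradiction. ∎

## 3. Proof of Theorem B

**Proposition 3.1.** *In the setting of §2, suppose that a closed set $R\subseteq L\times K$ projects onto $L$, and that $y$ sees $x$ whenever $(x,y)\in R$. Then $L$ is $\kappa$-Corson.*

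Lemma 2.3 supplies retractions of $L$. The passage from retractions to a separating family follows the classical method of Gul'ko [Gu] and Bandlow [Ba].

*Proof.* Enlarge the rule of Lemma 2.3 as follows. For each finite $s\subseteq C(L)$, choose a countable $D_s\subseteq L$ whose image under $x\mapsto(f(x))_{f\in s}$ is dense in the image of $L$. For each $x\in D_s$ choose $y$ with $(x,y)\in R$, and add $\operatorname{supp}y$ to $\sigma(s)$.

For a $\sigma$-closed $M$, define the compact set
$$L_M=\{x\in L:(x,y)\in R\text{ for some }y\in K_M\}.$$
Let $q_M:L\to\mathbb R^{M\cap C(L)}$ be the evaluation map. By Lemma 2.3, it is injective on $L_M$. Since $D_s\subseteq L_M$ for all finite $s\subseteq M\cap C(L)$, the compact set $q_M(L_M)$ is dense in $q_M(L)$, and hence equal to it. Thus
$$r_M=(q_M|_{L_M})^{-1}\circ q_M$$
is a continuous retraction of $L$ onto $L_M$. Moreover, $r_Mx\sim_Mx$, and $r_Mx=r_Mx'$ if and only if $x\sim_Mx'$. This gives two properties.

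(R1) If $M\subseteq M'$, then $L_M\subseteq L_{M'}$ and $r_Mr_{M'}=r_M$.

(R2) If $M$ is the union of a chain $(M_\alpha)$ of $\sigma$-closed sets and $r_{M_\alpha}x=r_{M_\alpha}x'$ for all $\alpha$, then $r_Mx=r_Mx'$.

Now let $(M_\alpha)_{\alpha\le\lambda}$ be an increasing chain of $\sigma$-closed sets that is continuous at limit ordinals. Write $r_\alpha=r_{M_\alpha}$. We need a third property.

(R3) For each $x\in L$, fewer than $\kappa$ ordinals $\alpha<\lambda$ satisfy $r_{\alpha+1}x\neq r_\alpha x$.

Suppose not, and let $\delta\le\lambda$ be the supremum of the first $\kappa$ such ordinals. Then $\delta$ has cofinality $\kappa$. Choose $y\in K_{M_\delta}$ with $(r_\delta x,y)\in R$. Since $|\operatorname{supp}y|<\kappa$, we have $y\in K_{M_\beta}$ for some $\beta<\delta$, and so $r_\delta x\in L_{M_\beta}$. By (R1),
$$r_\alpha x=r_\alpha r_\delta x=r_\delta x\qquad(\beta\le\alpha\le\delta).$$
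This contradicts the choice of $\delta$ and proves (R3).

We now show by induction on $|M|$ that $L_M$ is $\kappa$-Corson for every $\sigma$-closed $M$. Since $L_X=L$, this finishes the proof.

If $|M|<\kappa$, the functions in $M\cap C(L)$ suffice.

If $|M|=\lambda\ge\kappa$, enumerate $M=\{m_\beta:\beta<\lambda\}$, and let $M_\alpha$ be the hull of $\{m_\beta:\beta<\alpha\}$. This chain is continuous, $M_\lambda=M$, and $|M_\alpha|<\lambda$ for $\alpha<\lambda$. By induction there are separating point-${<}\kappa$ families $\mathcal F_\alpha\subseteq C(L_{M_\alpha})$ for $\alpha<\lambda$. Consider the functions
$$f\circ r_0\quad(f\in\mathcal F_0),\qquad f\circ r_{\alpha+1}-f\circ r_\alpha\quad(\alpha<\lambda,\ f\in\mathcal F_{\alpha+1}).$$
They form a point-${<}\kappa$ family, by (R3) and the regularity of $\kappa$.

For distinct $x,x'\in L_M$, take the least $\beta\le\lambda$ with $r_\beta x\ne r_\beta x'$. By (R2), either $\beta=0$ or $\beta=\alpha+1$. Accordingly, one of the displayed functions with $f\in\mathcal F_\beta$ separates $x$ from $x'$. ∎

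*Proof of Theorem B.* Normalize the embedding so that $\|f\|\le\|Tf\|\le D\|f\|$, where $D$ is its distortion. Put $\eta=(3-D)/2$ in case (a), and $\eta=1$ in case (b).

Let $\mathcal B_x$ be the set of bumps that equal $1$ on a neighbourhood of $x$, and define
$$R=\{(x,y)\in L\times K:\|Tf(y)\|\ge\eta\text{ for all }f\in\mathcal B_x\}.$$
The sections of $R$ are variants of the sets $\Lambda_x$ in [Ro, §5], a device going back to Gordon [Go].

The set $R$ is closed: a function witnessing $(x,y)\notin R$ witnesses the same for all nearby pairs. With $\varepsilon=\eta/2$, Urysohn's lemma shows that $y$ sees $x$ whenever $(x,y)\in R$.

By Proposition 3.1, it remains to show that $R$ projects onto $L$. By compactness of $K$, it suffices, given $f_1,\dots,f_n\in\mathcal B_x$, to find $y$ with $\|Tf_i(y)\|\ge\eta$ for all $i$. Put $h=\min_if_i$, so that $\|h\|=1$.

In case (a), choose $y$ with $\|T(1+2h)(y)\|\ge\|1+2h\|=3$. Since $\|1+2h-2f_i\|\le1$, we get
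$$2\|Tf_i(y)\|\ge\|T(1+2h)(y)\|-\|T(1+2h-2f_i)(y)\|\ge3-D.$$

In case (b), choose $y$ with $Th(y)\ge1$. Positivity gives $Tf_i(y)\ge Th(y)\ge1$. ∎

## 4. Proof of Theorem C

We use the following theorem of Plebanek [P2, Theorem 3.3]. *If $T:C(L)\to C(K)$ is an embedding with $\|T\|=1$, then for every $x\in L$,*
$$\sup_{y\in K}|(T^*\delta_y)(\{x\})|\ge 1/\|T^{-1}\|.$$

Let $T$ be such an embedding, with $K\subseteq\Sigma_\kappa(\Gamma)$. The space $C(L)$ has density at most $\kappa$, and each member of $C(K)$ depends on countably many coordinates. So all the functions $Tf$ factor through one projection of $K$ onto at most $\kappa$ coordinates. Replacing $K$ by that projection, we may assume that $|\Gamma|\le\kappa$.

Apply §2 with $0<\varepsilon<1/\|T^{-1}\|$. If $|(T^*\delta_y)(\{x\})|>\varepsilon$, then $y$ sees $x$, by regularity of the measure $T^*\delta_y$. Hence every point of $L$ is seen by some point of $K$.

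Take the rule $\sigma$ of Lemma 2.3. Choose an increasing chain $(M_\alpha)_{\alpha<\kappa}$ of $\sigma$-closed sets of size less than $\kappa$ that covers $\Gamma$. Let $S_\alpha$ be the set of points of $L$ seen by some member of $K_{M_\alpha}$. Since $K=\bigcup_\alpha K_{M_\alpha}$, we have $L=\bigcup_\alpha S_\alpha$. By Lemma 2.3, each $\sim_{M_\alpha}$-class contains at most one point of $S_\alpha$.

Suppose that $H\subseteq L$ is closed and nonempty, and has no point of character less than $\kappa$ in $H$. Call a subset of $H$ *thick* if it is a nonempty intersection of fewer than $\kappa$ zero sets of $H$. Character and pseudocharacter agree in compact spaces, so each thick set has at least two points.

We build a decreasing sequence $(H_\alpha)_{\alpha<\kappa}$ of thick sets with $H_{\alpha+1}\cap S_\alpha=\emptyset$. Start with $H_0=H$. At limit stages take intersections, which are thick by compactness and the regularity of $\kappa$.

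Given $H_\alpha$, intersect it with the $\sim_{M_\alpha}$-class of one of its points. The result is thick and contains at most one point of $S_\alpha$. It has at least two points, so intersecting it with one more zero set gives a thick set $H_{\alpha+1}$ that misses $S_\alpha$.

By compactness, $\bigcap_{\alpha<\kappa}H_\alpha$ is nonempty. But it misses $\bigcup_\alpha S_\alpha=L$, a contradiction. ∎

## 5. Proof of Theorem A

The implication (2)⇒(3) is trivial. For completeness we first recall the proof of (1)⇒(2).

Let $K\subseteq\Sigma_\kappa(\Gamma)$, and let $\mathcal F$ consist of all finite products of coordinate functions, including $1$. This family is point-${<}\kappa$ and linearly dense in $C(K)$. For $\mu\in C(K)^*$, apply (1) to $|\mu|$ and the sets $\{f\ne0\}$. It follows that $\mu(f)\neq0$ for fewer than $\kappa$ members $f$ of $\mathcal F$. So every weak* compact subset of $C(K)^*$ is $\kappa$-Corson.

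If $T:C(L)\to C(K)$ is an embedding, the weak* compact set
$$Q=\{\mu:\|\mu\|\le\|T^{-1}\|,\ T^*\mu=\delta_x\text{ for some }x\in L\}$$
maps continuously onto $L$, by the Hahn–Banach theorem. Thus $C(L)$ embeds isometrically into $C(Q)$, and Theorem B applies.

**Assume from now on that (1) fails.** We construct the counterexamples. Two ingredients are classical. One is the formation of compacta from families of sets of positive measure, as in [AMN]. The other is splitting off $c_0$ by means of measures that asymptotically imitate isolated points; see Drygier and Plebanek [DP, §2].

### Step 1. An almost disjoint family

There are a set $I$ and countably infinite sets $A_\alpha\subseteq I$ ($\alpha<\kappa$), with pairwise finite intersections, that satisfy the following.

$(*)$ For every choice of $i_\alpha\in A_\alpha$, some $i\in I$ equals $i_\alpha$ for $\kappa$ many $\alpha$.

If $\kappa\le\mathfrak c$, and in particular if $\kappa=\omega_1$, take $I=\omega$ and any almost disjoint family of size $\kappa$.

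Otherwise take $I=\kappa$. For each $\delta<\kappa$ of cofinality $\omega$, choose a cofinal subset of $\delta$ of order type $\omega$. These sets are almost disjoint, and Fodor's lemma gives $(*)$. Reindex them by $\kappa$.

Fix an injective enumeration $A_\alpha=\{i(\alpha,n):n\ge1\}$ for each $\alpha$.

### Step 2. Compacta carrying suitable measures

Since (1) fails, inner regularity gives a Radon probability $m$ on a compact space $Y$ and closed sets $F_\alpha\subseteq Y$ ($\alpha<\kappa$) such that $m(F_\alpha)>0$ and each point lies in $F_\alpha$ for fewer than $\kappa$ indices $\alpha$.

Give $\Omega=Y^{\mathbb N}$ the product probability $P$. Define closed measurable subsets of $\Omega$ by
$$G_{\alpha,i}=\begin{cases}\{t:t_j\in F_\alpha\text{ for some }1\le j\le n\},& i=i(\alpha,n),\\ \emptyset,& i\notin A_\alpha.\end{cases}$$
For each $i$, every $t\in\Omega$ lies in $G_{\alpha,i}$ for fewer than $\kappa$ indices $\alpha$. Put
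$$Z_i=\Big\{z\in\{0,1\}^\kappa:\bigcap_{\alpha:\,z(\alpha)=1}G_{\alpha,i}\ne\emptyset\Big\},\qquad Z_i^\alpha=\{z\in Z_i:z(\alpha)=1\},$$
where the empty intersection is $\Omega$.

Since $\Omega$ is compact, the defining condition holds if and only if it holds for all finite subintersections. So $Z_i$ is compact. Each $z\in Z_i$ has fewer than $\kappa$ nonzero coordinates, and $Z_i^\alpha=\emptyset$ for $i\notin A_\alpha$.

The map $\zeta_i(t)=(1_{G_{\alpha,i}}(t))_{\alpha<\kappa}$ takes $\Omega$ into $Z_i$. Every $\varphi\in C(Z_i)$ is a uniform limit of polynomials in the coordinates, so $\varphi\circ\zeta_i$ is measurable. Therefore $\mu_i(\varphi)=\int\varphi\circ\zeta_i\,dP$ defines a Radon probability $\mu_i$ on $Z_i$. For fixed $\alpha$ and $i=i(\alpha,n)$,
$$\mu_i(Z_i^\alpha)=P(G_{\alpha,i})=1-(1-m(F_\alpha))^n\longrightarrow1\quad(n\to\infty).\tag{5.1}$$

### Step 3. The spaces $L$ and $K_0$

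Form the topological sum of the spaces $Z_i$ and of isolated points $w_i$, for $i\in I$. Add points $p_\alpha$ ($\alpha<\kappa$) with basic neighbourhoods
$$V_\alpha(e)=\{p_\alpha\}\cup\bigcup_{i\in A_\alpha\setminus e}\big(Z_i^\alpha\cup\{w_i\}\big),\qquad e\subseteq I\text{ finite}.$$
These sets are compact and open. The space is Hausdorff because the sets $A_\alpha$ are almost disjoint.

Let $L$ be its one-point compactification, with added point $\infty$, and let
$$K_0=L\setminus\{w_i:i\in I\}.$$
This is a closed subspace of $L$. Write $V_\alpha=V_\alpha(\emptyset)$, and note that $V_\alpha\cap Z_i=Z_i^\alpha$ for all $\alpha$ and $i$. The indicator functions of the clopen sets $Z_i$, $\{w_i\}$ and $V_\alpha$ separate the points of $L$. In particular, $L$ is zero-dimensional.

**Claim 1.** *$K_0$ is $\kappa$-Corson.*

*Proof.* The indicators of the sets $Z_i$ and $V_\alpha\cap K_0$ separate the points of $K_0$. The point $\infty$ lies in none of these sets, and $p_\alpha$ lies in one. A point $z\in Z_i$ lies only in $Z_i$ and in those $V_\alpha$ with $z(\alpha)=1$. There are fewer than $\kappa$ such $\alpha$. ∎

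**Claim 2.** *$L$ is not $\kappa$-Corson.*

*Proof.* Let $\mathcal F\subseteq C(L)$ separate points. Choose $f_\alpha\in\mathcal F$ with $f_\alpha(p_\alpha)\neq f_\alpha(\infty)$. Every neighbourhood of $\infty$ contains all but finitely many $p_\alpha$. So a given function equals $f_\alpha$ for only countably many $\alpha$.

Since $w_{i(\alpha,n)}\to p_\alpha$, there is $i_\alpha\in A_\alpha$ with $f_\alpha(w_{i_\alpha})\ne f_\alpha(\infty)$. By $(*)$, there is one $i$ such that $\kappa$ distinct members of $\mathcal F$ separate $w_i$ from $\infty$. Each of them is nonzero at one of these two points. Hence $\mathcal F$ is not point-${<}\kappa$. ∎

If $I=\omega$, the closure of $\{w_i:i\in I\}$ is separable. It contains the uncountable discrete set $\{p_\alpha:\alpha<\kappa\}$, so it is not metrizable.

### Step 4. The isomorphism

For $f\in C(L)$ put
$$d_i(f)=f(w_i)-\int_{Z_i}f\,d\mu_i.$$

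**Claim 3.** *The map $f\mapsto\big(f|_{K_0},(d_i(f))_{i\in I}\big)$ is an isomorphism of $C(L)$ onto $C(K_0)\oplus c_0(I)$.*

*Proof.* The seminorms $\rho_i(f)=\int_{Z_i}|f-f(w_i)|\,d\mu_i$ satisfy
$$|d_i(f)|\le\rho_i(f)\le2\|f\|,\qquad\rho_i(fg)\le\|f\|\rho_i(g)+\|g\|\rho_i(f).$$
So the functions $f$ with $(\rho_i(f))_i\in c_0(I)$ form a closed unital subalgebra of $C(L)$.

This subalgebra clearly contains $1_{Z_j}$ and $1_{\{w_j\}}$ for every $j$. It also contains $1_{V_\alpha}$ by (5.1), because
$$\rho_i(1_{V_\alpha})=\begin{cases}1-\mu_i(Z_i^\alpha),&i\in A_\alpha,\\0,&i\notin A_\alpha.\end{cases}$$
By the Stone–Weierstrass theorem it is all of $C(L)$. Thus the map takes values in the stated space. It is bounded and injective.

For surjectivity, let $g\in C(K_0)$ and $u\in c_0(I)$. Extend $g$ to $\tilde g\in C(L)$. Then
$$\tilde g+\sum_i\big(u_i-d_i(\tilde g)\big)1_{\{w_i\}}$$
is continuous and is mapped to $(g,u)$. ∎

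Let $I^+=I\cup\{*\}$ be the one-point compactification of the discrete space $I$, and put
$$K=K_0\sqcup I^+.$$
This space is zero-dimensional, and it is $\kappa$-Corson by Claim 1. Since $I$ is infinite, $C(I^+)\cong c_0(I)$. Therefore
$$C(K)\cong C(K_0)\oplus c_0(I)\cong C(L).$$
By Claim 2, statement (3) fails. This completes the proof of the equivalence.

### Step 5. The constants

Define $T:C(L)\to C(K)$ by
$$Tf|_{K_0}=f|_{K_0},\qquad Tf(i)=\tfrac12d_i(f),\qquad Tf(*)=0.$$
Then $\|Tf\|\le\|f\|$. Moreover,
$$|f(w_i)|\le\|f|_{K_0}\|+|d_i(f)|\le3\|Tf\|.$$
So $T$ has distortion at most $3$. By Theorem B, its distortion is exactly $3$.

For the surjective estimate, let $L'=L\sqcup I^+$, which is not $\kappa$-Corson. Since $I$ is infinite, we may identify $K$ with $K_0\sqcup(I\times\{\pm1\})^+$. Put $a=1+1/\sqrt2$ and $b=(1+\sqrt2)/2$, so that
$$2a=1+2b=2+\sqrt2,\qquad\frac1a+\frac1{2b}=1.$$
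For $f\in C(L')$ write $d_i=d_i(f|_L)$, and define $Sf\in C(K)$ by
$$Sf|_{K_0}=a\Big(f|_{K_0}+\frac12\sum_id_i1_{Z_i}\Big),\qquad Sf(i,\pm1)=f(i)\pm b\,d_i,\qquad Sf(*)=f(*).$$
Since $|d_i|\le2\|f\|$, we have $\|S\|\le2+\sqrt2$.

The operator $S$ is onto. Given $g\in C(K)$, the half-sums and half-differences of the values $g(i,\pm1)$ determine $f|_{I^+}\in C(I^+)$ and $(d_i)\in c_0(I)$. The first formula then determines $f|_{K_0}\in C(K_0)$, and Claim 3 supplies $f|_L$.

Finally, suppose that $\|Sf\|\le1$. Then $|f|\le1$ on $I^+$, and $|d_i|\le1/b$ for every $i$. On $K_0$ this gives $|f|\le1/a+1/(2b)=1$. At the remaining points,
$$|f(w_i)|=\Big|\frac1a\int_{Z_i}Sf\,d\mu_i+\frac{d_i}2\Big|\le\frac1a+\frac1{2b}=1.$$
Hence $\|S^{-1}\|\le1$, and Theorem A is proved. ∎

**Remark.** When $\kappa$ is not a caliber of Radon measures, the least distortion of an embedding that violates (2) is exactly $3$. For surjective isomorphisms, the corresponding infimum lies in $[3,2+\sqrt2]$. I have not determined its value.
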